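\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathbf B}
\newcommand{\dets}{\operatorname{det}^{*}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}

\title{A short proof of Kokotov's asymptotics for the determinant of the Laplacian at the principal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be the translation surface made of two translation surfaces $\X^+$, $\X^-$ glued crosswise along a slit of length $s$. Kokotov found the asymptotics of the determinant of the Laplacian on $\X$ as $s\to0$ and deduced the value of the constant in the Kokotov--Korotkin formula for this determinant in every genus. We give a short proof of both statements. The first follows from a single surgery along two circles, with a uniform remainder. For the second we remove the prime form and Fay's multivalued differentials from the tau-function before the surface degenerates. One energy estimate then gives its asymptotics.
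\end{abstract}

\section{Introduction}

Let $\X$ be a compact Riemann surface of genus $g\ge1$ and let $\omega$ be a holomorphic one-form on $\X$ whose zeros $P_1,\dots,P_{2g-2}$ are simple. Throughout, a \emph{translation surface} is such a pair with the flat conical metric $|\omega|^2$. Tensors are evaluated in the local parameter $x=(\int_{P_k}\omega)^{1/2}$ at $P_k$, and in $z=\int\omega$ elsewhere. Let $\Delta$ be the Friedrichs extension of $-4\partial_z\partial_{\bar z}$. We write $\dets$ for a zeta-regularized determinant with the zero eigenvalue omitted, and put
\[
Z(\X)=\dets\Delta/\Area(\X).
\]

Fix a canonical basis of cycles $\{a_\alpha,b_\alpha\}$ and cut $\X$ along it. Different pairs of cuts may be disjoint. Let $v=(v_1,\dots,v_g)^t$ be the normalized holomorphic differentials, $\B$ their period matrix, $\theta$ the theta function and $E$ the prime form. Choose a point $P$ with $\omega(P)\ne0$. On the cut surface set $A(Q)=\int_P^Qv$ and
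\begin{gather}
K_\alpha=\frac{1+\B_{\alpha\alpha}}2-\sum_{\beta\ne\alpha}\oint_{a_\beta}A_\alpha v_\beta,\qquad
\sigma(Q,P)=\exp\Big\{-\sum_\alpha\oint_{a_\alpha}v_\alpha\log\frac{E(\cdot,Q)}{E(\cdot,P)}\Big\},\label{K}\\
C(P)=\frac{\theta\big(K+\sum_{j=1}^gA(Q_j)\big)\prod_{i<j}E(Q_i,Q_j)\prod_j\sigma(Q_j,P)}
{\det\big(v(Q_1),\dots,v(Q_g)\big)\prod_jE(P,Q_j)}.\label{C}
\end{gather}
The last expression does not depend on $Q_1,\dots,Q_g$ \cite{Fay92}. Define $\mathbf r,\mathbf q\in\mathbb Z^g$ by $\sum_kA(P_k)+2K+\B\mathbf r+\mathbf q=0$. The formula of Kokotov and Korotkin \cite{KK}, normalized as in \cite{Kok}, reads
\begin{equation}\label{KK}
Z(\X)=\delta_g\det(\im\B)\,|\tau_g|^2,\qquad
\tau_g^{-6}=e^{2\pi i\langle\mathbf r,K\rangle}\,C(P)^{-4}\prod_{k=1}^{2g-2}\sigma(P_k,P)E(P_k,P)^{g-1}.
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the standard bilinear form, and $\delta_g$ depends only on $g$.

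Now take translation surfaces $\X^\pm$ of genera $g^\pm\ge1$, slit them along parallel segments of length $s$ that avoid the zeros, and glue the shores crosswise. The resulting translation surface $\X$ has genus $g=g^++g^-$. The ends of the slit are two new zeros, joined by two homologous saddle connections. The main results of \cite{Kok} are
\begin{gather}
Z(\X)\sim\sqrt2\,\kappa_0\,s^{1/2}Z(\X^+)Z(\X^-)\quad(s\to0),\label{res1}\\
\delta_g=(2\sqrt2\,\kappa_0)^{g-1}\delta_1^{\,g}.\label{res2}
\end{gather}
The constant $\kappa_0$ is defined by model operators on the unit disc $\mathbb D$ slit along $I=[0,1/2]$. Let $\Delta^{\rm Dir}$ and $\Delta^{\rm Neu}$ be the Laplacians on $\mathbb D\setminus I$ with the Dirichlet, respectively Neumann, condition on $I$ and the Dirichlet condition on $\partial\mathbb D$. Let $\N^{\rm Dir}$ and $\N^{\rm Neu}$ be the Dirichlet-to-Neumann operators on $\partial\mathbb D$ for these conditions on $I$, and let $|\nu|$ be the operator $e^{ik\phi}\mapsto|k|e^{ik\phi}$. Then, with $\zeta$ the Riemann zeta function,
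\begin{equation}\label{kappa}
\kappa_0=2^{1/3}e^{4\zeta'(-1)+5/6}\det\Delta^{\rm Dir}\,\det\Delta^{\rm Neu}\,
\det(|\nu|+\N^{\rm Dir})\,\dets(|\nu|+\N^{\rm Neu}).
\end{equation}

The purpose of this paper is to give a simpler proof of \eqref{res1} and \eqref{res2}. No lemma of \cite{Kok} is used. Formula \eqref{KK}, which defines $\delta_g$, is needed only for \eqref{res2}.

Most of the work in \cite{Kok} goes into the asymptotics of $\tau_g$. Laurent series in the pinching zone give second-order expansions of $v$ and of the canonical bidifferential. These give the asymptotics of $E$ and $\sigma$, in three regimes each, and then of $C$. In Section~2 we instead put the points $Q_j$ in \eqref{C} at one half of the zeros of $\omega$, and then at the other half. This eliminates $E$, $\sigma$ and $C$ from $|\tau_g|$. What remains can be estimated by Riemann's bilinear relation.

The spectral part of \cite{Kok} treats a symmetric surface through two boundary value problems, attaches a torus by means of an auxiliary surface of genus two, and reaches the general case of \eqref{res1} through \eqref{KK}. In Section~3 we cut $\X$ on both sides of the slit at once, which proves \eqref{res1} directly for all $\X^\pm$.

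Several of our tools come from earlier work. Combining the surgery formula of \cite{BFK} with the limit of the Dirichlet-to-Neumann operator on a small circle is Wentworth's idea \cite{Wen}; Sher \cite{Sher} used it with several circles. The rescaling argument, the coordinate on the neck and the splitting into Dirichlet and Neumann parts are from \cite{Kok}. Approximation of Abelian differentials by patched forms appears in \cite{Yam,Kok}, and normalized gradients of $\theta$ on the theta divisor are familiar in Arakelov theory \cite{Gua,dJ}. Korotkin and Zograf \cite{KZ} obtained the power of $s$ in the asymptotics of $\tau_g$ from homogeneity, but not the coefficient, on which \eqref{res2} depends. Recently Kalvin \cite{Kal} computed $Z$ on the bielliptic locus in genus two and used this to evaluate the constants of \cite{Kok,KK} in closed form. His formula gives $\sqrt2\,\kappa_0=2^{2/3}\pi e^{6\zeta'(-1)}$; we do not use this value.

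\section{Degenerating surfaces and the tau-function}

\subsection{A formula for $|\tau_g|$}

We need two classical facts (see \cite{Fay73,Fay92} and \cite[\S2.2]{KK}).
\begin{itemize}
\item Riemann's theorem: $\theta(K+A(Q_1)+\dots+A(Q_{g-1}))=0$ for all $Q_1,\dots,Q_{g-1}$.
\item As holomorphic differentials in $Q$, $E(Q,R)$ has weight $-1/2$ and vanishes only at $R$, with derivative $\pm1$, while $\sigma(Q,P)$ has weight $g/2$ and no zeros. Up to sign, they are invariant along $a_\alpha$, and along $b_\alpha$ they are multiplied respectively by
\begin{equation}\label{mult}
e^{-\pi i\B_{\alpha\alpha}-2\pi i(A_\alpha(Q)-A_\alpha(R))}\quad\text{and}\quad
e^{\pi i(g-1)\B_{\alpha\alpha}+2\pi i(K_\alpha+(g-1)A_\alpha(Q))}.
\end{equation}
\end{itemize}

Split the zeros of $\omega$ into two sets $D=\{p_1,\dots,p_{g-1}\}$ and $D'=\{p'_1,\dots,p'_{g-1}\}$, both empty if $g=1$. Call the splitting \emph{admissible} if the columns of $v(D)=(v(p_1),\dots,v(p_{g-1}))$ are independent, that is, if every holomorphic differential vanishing on $D$ is a multiple of $\omega$. By Riemann--Roch, $D'$ then has the same property. Admissible splittings exist: only multiples of $\omega$ vanish at all the $P_k$, so the vectors $v(P_k)$ span a space of dimension $g-1$.

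For an admissible splitting put
\begin{equation}\label{mu}
\mathbf e=K+\sum_iA(p_i),\qquad \mathbf y=(\im\B)^{-1}\im\mathbf e,\qquad
\mu(D)=e^{-\pi\langle\mathbf y,\im\mathbf e\rangle}\left|\frac{\langle\nabla\theta(\mathbf e),v(Q)\rangle}{\det(v(D),v(Q))}\right|.
\end{equation}
The numerator and the denominator are holomorphic differentials in $Q$ that vanish on $D$; for the numerator, differentiate Riemann's theorem. Hence both are multiples of $\omega$, the denominator a nonzero one, and $\mu(D)$ is independent of $Q$. By \eqref{K}, adding a constant vector to $A$ does not change $\mathbf e$. Since $\theta(\mathbf e)=0$, shifting $\mathbf e$ by a period does not change $\mu(D)$. So $\mu(D)$ is also independent of $P$ and of the cuts.

Let $h$ be a real function on $\X$ that is harmonic except for the singularities $\log|x|$ at the points of $D$ and $-\log|x|$ at the points of $D'$. It is unique up to an additive constant, which cancels in
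\[
\Lambda=\prod_{i=1}^{g-1}\Big(\lim_{Q\to p_i}\frac{2e^{h}}{|x|}\Big)\Big(\lim_{Q\to p'_i}\frac{2e^{-h}}{|x|}\Big).
\]

\begin{proposition}\label{formula}
For every admissible splitting, $|\tau_g|^{12}=\mu(D)^4\mu(D')^4\Lambda$.
\end{proposition}

\begin{proof}
Primes denote the objects attached to $D'$. Consider the density of weight $1/2$
\[
m(Q)=e^{2\pi\langle\mathbf y,\im A(Q)\rangle}\Big|\sigma(Q,P)\prod_iE(Q,p_i)\Big|.
\]
It is single-valued. Indeed, by \eqref{mult} the product inside the modulus gains the factor $\pm e^{2\pi i\mathbf e_\alpha}$ along $b_\alpha$, while the exponential gains $e^{2\pi\im\mathbf e_\alpha}$. Thus $\log(mm'/|\omega|)$ is harmonic on all of $\X$, hence constant. Evaluating at $P$, we find
\[
mm'=c\,|\omega|,\qquad c=\prod_k|E(P_k,P)|.
\]
We may take $h=\log(m/m')$, so that $m^2=c|\omega|e^h$ and $m'^2=c|\omega|e^{-h}$. Put $L=\prod_i\lim_{Q\to p_i}m/|x|$. Since $\omega=2x\,dx$ near each zero,
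\begin{equation}\label{LL}
LL'=c^{\,g-1}\Lambda^{1/2}.
\end{equation}
On the other hand, the definition of $m$ gives
\[
L=e^{2\pi\langle\mathbf y,\im(\mathbf e-K)\rangle}\prod_{i<j}|E(p_i,p_j)|^2\prod_i|\sigma(p_i,P)|.
\]
Now take $Q_i=p_i$ for $i<g$ in \eqref{C} and let $Q_g\to P$. This yields
\[
|C(P)|=\mu(D)\,e^{\pi\langle\mathbf y,\im\mathbf e\rangle}\prod_{i<j}|E(p_i,p_j)|\prod_i|\sigma(p_i,P)|,
\]
and therefore $|C(P)|^2=\mu(D)^2L\,e^{2\pi\langle\mathbf y,\im K\rangle}\prod_i|\sigma(p_i,P)|$. Multiply this by the same identity for $D'$. Using \eqref{LL} and $\mathbf y+\mathbf y'=-\mathbf r$, we get
\[
|C(P)|^4=\mu(D)^2\mu(D')^2\Lambda^{1/2}\,\Big|e^{2\pi i\langle\mathbf r,K\rangle}\prod_k\sigma(P_k,P)E(P_k,P)^{g-1}\Big|.
\]
By the definition of $\tau_g$, this is the claim.
\end{proof}

\subsection{Differentials on the glued surface}

Fix translation surfaces $\X^\pm$ and flat discs $\{|z|<2\rho\}\subset\X^\pm$ with centres $P^\pm$. Glue the surfaces along the slit $[-2t,2t]$, where $t=s/4$ is small, and call the result $\X_t$. Choose canonical cycles on $\X^\pm$ that avoid the discs and the zeros. Together they form a canonical basis on $\X_t$.

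The \emph{neck} $U\subset\X_t$ is the union of the two slit discs $|z|\le\rho$. It is an annulus with coordinate $w$ given by
\[
z=t(w+w^{-1}),\qquad |w|>1\text{ on the sheet of }\X^+ .
\]
The new zeros $p_0$ and $p_0'$ are at $w=1$ and $w=-1$. Near them $x^2=t(w\mp1)^2/w$, so
\begin{equation}\label{dwdx}
|dw/dx|=t^{-1/2}\quad\text{at }p_0\text{ and }p'_0.
\end{equation}
On the \emph{collars} $\{\rho/2\le|z|\le\rho\}\subset\X^\pm$ we have, together with derivatives in $z$,
\begin{equation}\label{collar}
tw^{\pm1}=z+O(t^2),\qquad tw^{\mp1}=O(t^2).
\end{equation}
The circles $|z|=3\rho/4$ divide $\X_t$ into a middle part $V^0\subset U$ and two parts $V^\pm\subset\X^\pm$ that do not depend on $t$.

\begin{lemma}\label{patch}
Let $\xi^\pm$ be meromorphic differentials on $\X^\pm$ with no poles in the discs, and let $\xi^0$ be a meromorphic differential on $U$. Suppose that $\xi^0-\xi^\pm=dG^\pm$ on the collars, where $\|G^\pm\|_{C^1}\le\varepsilon$. Let $\xi$ be a meromorphic differential on $\X_t$ with the principal parts of $\xi^0$ in $U$ and of $\xi^\pm$ outside $U$. Suppose that either all $a$-periods of $\xi-\xi^\pm$ vanish, or all their $a$- and $b$-periods are imaginary. Then, uniformly for small $t$,
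\[
\xi-\xi^\pm=O(\varepsilon)\ \text{ on }V^\pm,\qquad \xi-\xi^0=O(\varepsilon)\,dw/w\ \text{ on }V^0 .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi(|z|)$ equal to $1$ near $|z|=\rho/2$ and to $0$ near $|z|=\rho$. Let $\tilde\xi$ equal $\xi^\pm$ outside $U$, $\xi^\pm+d(\chi G^\pm)$ on the collars, and $\xi^0$ between them. The form $\psi=\xi-\tilde\xi$ is smooth and closed on $\X_t$. Under either assumption on the periods, the bilinear relation gives
\[
\int_{\X_t}\psi\wedge\bar\psi=\sum_\alpha\Big(\oint_{a_\alpha}\psi\oint_{b_\alpha}\bar\psi-\oint_{b_\alpha}\psi\oint_{a_\alpha}\bar\psi\Big)=0.
\]
This says that the $(1,0)$ and $(0,1)$ parts of $\psi$ have equal $L_2$-norms. The $(0,1)$ part is $-G^\pm\bar\partial\chi$ on the collars and zero elsewhere, so $\|\psi\|=O(\varepsilon)$.

Consequently the holomorphic forms $\xi-\xi^\pm$ on $\X^\pm\setminus\{|z|\le\rho/2\}$ and $\xi-\xi^0$ on $U$ have norms $O(\varepsilon)$. The mean value inequality gives the pointwise bounds. On $U$ we apply it in the coordinate $\log w$, in which the distance from $V^0$ to $\partial U$ is bounded below.
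\end{proof}

\subsection{Asymptotics of $|\tau_g|$}

\begin{proposition}\label{tau}
As $t\to0$, we have $\B\to\B^+\oplus\B^-$ and
\[
|\tau_g(\X_t)|^2\sim t^{1/2}\,|\tau_{g^+}(\X^+)|^2\,|\tau_{g^-}(\X^-)|^2 .
\]
\end{proposition}

\begin{proof}
Choose admissible splittings $D^\pm,D'^{\pm}$ on $\X^\pm$, and split the zeros on $\X_t$ as
\[
D=D^+\cup D^-\cup\{p_0\},\qquad D'=D'^+\cup D'^-\cup\{p_0'\}.
\]
Let $A^\pm$ be the Abel map of $\X^\pm$ based at $P^\pm$, and put $u^\pm=v^\pm(P^\pm)$. In the discs we regard $A^\pm$ as a function of $z$, so $A^\pm(z)=zu^\pm+O(z^2)$.

\smallskip
\emph{The factors $\mu$.} Apply Lemma~\ref{patch} to each component of
\[
\xi=v,\qquad \xi^+=(v^+,0),\qquad \xi^-=(0,v^-),\qquad \xi^0=d\big(A^+(tw),A^-(t/w)\big).
\]
The $a$-periods agree, and $\varepsilon=O(t^2)$ by \eqref{collar}. Hence $v=\xi^\pm+O(t^2)$ on $V^\pm$, and $\B=\B^+\oplus\B^-+O(t^2)$. In particular $\theta=\theta^+\theta^-+O(t^2)$ locally uniformly on $\mathbb C^{g^+}\times\mathbb C^{g^-}$. By \eqref{dwdx}, the lemma also gives $v(p_0)=t^{1/2}\big((u^+,-u^-)+O(t)\big)$ up to a factor of modulus one.

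Fix $Q\in V^+$ with $\omega(Q)\ne0$. After division of the column $v(p_0)$ by $t^{1/2}$ and a reordering of columns, the matrix $(v(D),v(Q))$ is block triangular in the limit. Thus
\begin{equation}\label{den}
|\det(v(D),v(Q))|\sim t^{1/2}\,|\det(v^+(D^+),v^+(Q))|\;|\det(v^-(D^-),u^-)|.
\end{equation}
The right side is nonzero, so our splitting is admissible for small $t$.

Normalize the primitive $A$ of $v$ by $A(p_0)=(A^+(t),A^-(t))$ and integrate the estimates of the lemma. Since $V^0$ has length $O(|\log t|)$ in the coordinate $\log w$, we obtain $A=(A^+,0)+o(t)$ on $V^+$ and $A=(0,A^-)+o(t)$ on $V^-$. Substituting in \eqref{K} and \eqref{mu} gives
\[
\mathbf e=(\mathbf e^++tu^+,\ \mathbf e^-+tu^-)+o(t).
\]
As $\theta^-(\mathbf e^-)=0$ and $v(Q)=(v^+(Q),0)+O(t^2)$, it follows that
\begin{equation}\label{num}
\langle\nabla\theta(\mathbf e),v(Q)\rangle=t\,\langle\nabla\theta^+(\mathbf e^+),v^+(Q)\rangle\,\langle\nabla\theta^-(\mathbf e^-),u^-\rangle+o(t).
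\end{equation}
The exponential in \eqref{mu} tends to the product of the exponentials for $\X^\pm$. Dividing \eqref{num} by \eqref{den}, and computing $\mu(D^-)$ at the point $P^-$, we conclude that
\begin{equation}\label{muas}
t^{-1/2}\mu(D)\to\mu(D^+)\,\mu(D^-).
\end{equation}
The same argument applies to $D'$, with $-tu^\pm$ in place of $tu^\pm$.

\smallskip
\emph{The factor $\Lambda$.} In the discs write $2\partial h^\pm=dH^\pm$ with $H^\pm$ holomorphic and $H^\pm(0)=0$. Apply Lemma~\ref{patch} to
\[
\xi=2\partial h,\qquad\xi^\pm=2\partial h^\pm,\qquad \xi^0=d\Big(H^+(tw)+H^-(t/w)+\log\frac{w-1}{w+1}\Big).
\]
The periods are imaginary because $h$ and $h^\pm$ are single-valued. On the collars the last term of $\xi^0$ has the primitive $\log\frac{1-w^{\mp1}}{1+w^{\mp1}}=O(t)$, so $\varepsilon=O(t)$. Therefore each of the functions
\[
h-h^+\ \text{ on }V^+,\qquad h-h^-\ \text{ on }V^-,\qquad h-\log\Big|\frac{w-1}{w+1}\Big|\ \text{ on }\{1/2\le|w|\le2\}
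\]
is constant up to $O(t)$. Each of these three regions contains equally many points of $D$ and $D'$, so the three constants cancel in $\Lambda$. By \eqref{dwdx}, the points $p_0$ and $p_0'$ contribute $t^{-1/2}$ each. Hence $t\Lambda\to\Lambda^+\Lambda^-$.

Together with \eqref{muas} and Proposition~\ref{formula}, this gives $t^{-3}|\tau_g|^{12}\to|\tau_{g^+}|^{12}|\tau_{g^-}|^{12}$.
\end{proof}

\section{Surgery and the determinant}

\subsection{The exterior Dirichlet-to-Neumann operator}

The next statement is due to Wentworth \cite{Wen}. We derive it from the maximum principle. For the Friedrichs extension, harmonic functions are bounded at the conical points, so they are harmonic on the underlying Riemann surface.

\begin{lemma}\label{DN}
Let a translation surface $\X$ contain a flat disc $\{|z|\le R\}$, $R\ge2$, and let $\N$ be the Dirichlet-to-Neumann operator of $\X\setminus\{|z|<1\}$. Then $S=\N-|\nu|$ is a symmetric smoothing operator that annihilates constants. Its trace norm is $O(1/R)$, with an absolute implied constant.
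\end{lemma}

\begin{proof}
Both $\N$ and $|\nu|$ are symmetric and annihilate constants. Write $z=re^{i\phi}$, and let $f$ be the harmonic extension of $e^{il\phi}$ to $\X\setminus\{|z|<1\}$. Then $|f|\le1$, and $f$ has zero flux through $r=1$ by Green's formula. So for $1\le r\le R$,
\[
f-r^{-|l|}e^{il\phi}=\sum_{k\ne0}c_{kl}\,(r^{|k|}-r^{-|k|})\,e^{ik\phi}.
\]
The left side is bounded by $2$ on $r=R$, whence $|c_{kl}|\le4R^{-|k|}$. The matrix entries of $S$ in the Fourier basis are $S_{kl}=-2|k|c_{kl}$. By symmetry, $|S_{kl}|\le8nR^{-n}$ with $n=\max(|k|,|l|)$. Thus $S$ is smoothing, and its trace norm is at most $\sum_{k,l}|S_{kl}|\le64\sum_{n\ge1}n^2R^{-n}$.
\end{proof}

\subsection{Surgery along two circles}

We use the following standard results. Here $\Delta_\Omega$ is the Dirichlet Laplacian on $\Omega$.
\begin{enumerate}
\item[(a)] One has $\zeta_\Delta(0)=-1-(g-1)/4$ \cite[\S4]{Poly}. Hence multiplying all lengths by $\lambda$ multiplies $Z(\X)$ by $\lambda^{(g-1)/2}$.
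\item[(b)] Let $\Gamma\subset\X$ be a finite union of disjoint smooth closed curves avoiding the conical points, and let $\N_\Gamma$ be the sum of the Dirichlet-to-Neumann operators from its two sides. Then $\N_\Gamma$ is an elliptic pseudodifferential operator of order one, and
\[
Z(\X)=\det\Delta_{\X\setminus\Gamma}\;\dets\N_\Gamma\,/\operatorname{length}(\Gamma).
\]
This is Theorem B$^*$ of \cite{BFK}; for conical points see \cite{LMP} and \cite[\S4.1]{Poly}. (The local constant of \cite{BFK} equals $1$ here, and would cancel below in any case.)
\item[(c)] If $T$ and $T+S$ are positive elliptic operators of order one and $S$ is smoothing, then $\det(T+S)/\det T$ is the Fredholm determinant of $1+T^{-1}S$ \cite{KV,Fri}.
\item[(d)] $\det\Delta_{\mathbb D}=2^{-1/6}\pi^{-1/2}e^{-2\zeta'(-1)-5/12}$ \cite{Wei}.
\end{enumerate}

\begin{theorem}\label{det}
Let translation surfaces $\X^\pm$ contain flat discs $\{|z|\le\rho\}$, and let $\X$ be glued from them along the slit $[0,s]$. Then, as $s/\rho\to0$,
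\[
\dets\Delta=\sqrt2\,\kappa_0\,s^{1/2}\,\frac{\Area(\X)}{\Area(\X^+)\Area(\X^-)}\,\dets\Delta^+\,\dets\Delta^-\,\big(1+O(s/\rho)\big),
\]
with an absolute implied constant.
\end{theorem}

Any slit can be made horizontal by multiplying $\omega$ by a constant of modulus one, so this contains \eqref{res1}.

\begin{proof}
Multiply all lengths by $1/(2s)$. By (a), the ratio $Z(\X)/(Z(\X^+)Z(\X^-))$ is multiplied by $(2s)^{-1/2}$. The slit is now $I$ and the discs have radius $R=\rho/(2s)$. We must show that the new ratio is $\kappa_0(1+O(1/R))$.

Cut each of $\X^\pm$ along the circle $|z|=1$, and cut $\X$ along both circles. The outer pieces $\X^\pm\setminus\mathbb D$ are the same in the two cases; let $\N^\pm$ be their Dirichlet-to-Neumann operators. The remaining piece of $\X$ is a fixed surface $M$, namely two copies of $\mathbb D$ glued crosswise along $I$. Let $\N_M$ be its Dirichlet-to-Neumann operator. That of $\mathbb D$ is $|\nu|$. In (b) the determinants of the outer pieces cancel, leaving
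\[
\frac{Z(\X)}{Z(\X^+)Z(\X^-)}=\frac{\pi\det\Delta_M}{(\det\Delta_{\mathbb D})^2}\cdot
\frac{\dets\big((\N^+\oplus\N^-)+\N_M\big)}{\dets(\N^++|\nu|)\,\dets(\N^-+|\nu|)}.
\]
The operators $2|\nu|$ and $T=(|\nu|\oplus|\nu|)+\N_M$ are fixed and nonnegative. Their kernels consist of the constants; for $T$ this holds because $M$ is connected. Add the orthogonal projection onto the constants and apply (c) and Lemma~\ref{DN}. This shows that replacing $\N^\pm$ by $|\nu|$ changes the right side by a factor $1+O(1/R)$. The zeta function of $2|\nu|$ is $2^{1-p}\zeta(p)$, so $\dets(2|\nu|)=\pi$. By (d),
\[
\frac{Z(\X)}{Z(\X^+)Z(\X^-)}=2^{1/3}e^{4\zeta'(-1)+5/6}\det\Delta_M\,\dets T\,\big(1+O(1/R)\big).
\]

It remains to recognize $\kappa_0$. The map that sends $z$ on either sheet of $M$ to $\bar z$ on the other is an isometric involution fixing the shores of $I$ pointwise. It commutes with $\Delta_M$ and $T$. Odd and even functions correspond to the Dirichlet and Neumann conditions on $I$, so
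\[
\Delta_M\cong\Delta^{\rm Dir}\oplus\Delta^{\rm Neu},\qquad T\cong(|\nu|+\N^{\rm Dir})\oplus(|\nu|+\N^{\rm Neu}).
\]
Thus the constant above is \eqref{kappa}.
\end{proof}

\subsection{The constant $\delta_g$}

\begin{theorem}\label{delta}
For every $g\ge1$, the constant in \eqref{KK} is $\delta_g=(2\sqrt2\,\kappa_0)^{g-1}\delta_1^{\,g}$, where $\kappa_0$ is given by \eqref{kappa} and $\delta_1=(2\pi)^{-4/3}$.
\end{theorem}

\begin{proof}
Since Theorem~\ref{det} is uniform, it applies to $\X_t$, with $s=4t$ and the discs centred at $z=-2t$. Comparing it with \eqref{KK} and Proposition~\ref{tau}, we get
\[
2\sqrt2\,\kappa_0=\lim_{t\to0}\frac{Z(\X_t)}{t^{1/2}Z(\X^+)Z(\X^-)}=\frac{\delta_{g^++g^-}}{\delta_{g^+}\delta_{g^-}}.
\]
Take $g^-=1$ and use induction on $g$. In genus one, $\mathbf e=(1+\B)/2$, and Jacobi's formula gives $\mu=2\pi|\eta(\B)|^3$, where $\eta$ is the Dedekind function. So $|\tau_1|^2=(2\pi)^{4/3}|\eta(\B)|^4$ by Proposition~\ref{formula}. Since $Z=\im\B\,|\eta(\B)|^4$ on a torus \cite{OPS}, the value of $\delta_1$ follows.
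\end{proof}

\begin{remark}
Two normalizations need attention when comparing with \cite{Kok}. First, the value $\delta_1=4(2\pi)^{-4/3}$ quoted there belongs to the operator $\Delta/4$. The constant $\kappa_0$ is computed, there as here, for $\Delta=-4\partial_z\partial_{\bar z}$, and $\delta_1$ must be taken for the same operator. Second, the proof in \cite{Kok} uses \eqref{C}, while its introduction writes $C(P)$ with a Wronskian. Letting all $Q_j\to P$ in \eqref{C} shows that the two agree up to sign when the row of $k$-th derivatives in the Wronskian is divided by $k!$. Without these factorials, $\delta_g$ acquires the factor $(1!\,2!\cdots(g-1)!)^{4/3}$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BFK} D. Burghelea, L. Friedlander, T. Kappeler, Meyer--Vietoris type formula for determinants of elliptic differential operators, J. Funct. Anal. 107 (1992), 34--65.
\bibitem{Fay73} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
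\bibitem{Fay92} J. Fay, Kernel functions, analytic torsion, and moduli spaces, Mem. Amer. Math. Soc. 96 (1992), no. 464.
\bibitem{Fri} L. Friedlander, On multiplicative properties of determinants, arXiv:1801.10606.
\bibitem{Gua} J. Gu\`ardia, Analytic invariants in Arakelov theory for curves, C. R. Acad. Sci. Paris S\'er. I 329 (1999), 41--46.
\bibitem{dJ} R. de Jong, Gauss map on the theta divisor and Green's functions, in \emph{Modular forms on Schiermonnikoog}, Cambridge Univ. Press, 2008.
\bibitem{Kal} V. Kalvin, Spectral determinants of flat metrics on the bielliptic genus-two locus, arXiv:2608.15752.
\bibitem{Kok} A. Kokotov, On the asymptotics of determinant of Laplacian at the principal boundary of the principal stratum of the moduli space of Abelian differentials, Trans. Amer. Math. Soc. 364 (2012); arXiv:0908.1594.
\bibitem{Poly} A. Kokotov, Compact polyhedral surfaces of an arbitrary genus and determinants of Laplacians, arXiv:0906.0717.
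\bibitem{KK} A. Kokotov, D. Korotkin, Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula, J. Differential Geom. 82 (2009), 35--100; arXiv:math/0405042.
\bibitem{KV} M. Kontsevich, S. Vishik, Determinants of elliptic pseudo-differential operators, arXiv:hep-th/9404046.
\bibitem{KZ} D. Korotkin, P. Zograf, Tau function and moduli of differentials, Math. Res. Lett. 18 (2011); arXiv:1003.2173.
\bibitem{LMP} P. Loya, P. McDonald, J. Park, Zeta regularized determinants for conic manifolds, J. Funct. Anal. 242 (2007), 195--229.
\bibitem{OPS} B. Osgood, R. Phillips, P. Sarnak, Extremals of determinants of Laplacians, J. Funct. Anal. 80 (1988), 148--211.
\bibitem{Sher} D. Sher, The determinant on flat conic surfaces with excision of disks, arXiv:1210.1631.
\bibitem{Wei} W. Weisberger, Conformal invariants for determinants of Laplacians on Riemann surfaces, Comm. Math. Phys. 112 (1987), 633--638.
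\bibitem{Wen} R. Wentworth, Precise constants in bosonization formulas on Riemann surfaces. I, Comm. Math. Phys. 282 (2008), 339--355.
\bibitem{Yam} A. Yamada, Precise variational formulas for abelian differentials, Kodai Math. J. 3 (1980), 114--143.
\end{thebibliography}

\end{document}
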